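# A short proof of Podleś's classification of coquasitriangular structures on inhomogeneous quantum groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podleś classified the coquasitriangular structures on an inhomogeneous quantum group that extend a given structure on its homogeneous part. We give a short proof. A permutation symmetry of the Yang–Baxter obstruction reduces existence to two evaluations, and the criteria for reality and cotriangularity follow from uniqueness. The proof also removes two hypotheses and shows that one condition in the classification is redundant.

## 1. Introduction

Podleś and Woronowicz [PW] construct a Hopf algebra $\mathcal B$ by adjoining translations $y_1,\dots,y_N$ to a Hopf algebra $\mathcal A$. The quantum Poincaré groups are the main examples. Podleś [P, Theorem 3.1] determined when a coquasitriangular structure on $\mathcal A$ extends to $\mathcal B$, classified the extensions, and decided which are real and which are cotriangular. His is the only earlier proof I know.

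That proof presents $\mathcal B$ by five families of intertwiners. It tests each family, on both sides, against all irreducible corepresentations of $\mathcal A$ and the fundamental corepresentation of $\mathcal B$. This leaves three braid-type equations and a fusion identity. One of the braid equations is taken from [PW, Proposition 3.14] and its proof. The others are checked block by block, using further formulas from [PW]. Reality and cotriangularity are then checked matrix by matrix.

**What is new.** We replace these checks by a symmetry argument. The obstruction to existence is a single trilinear form on $\mathcal A\oplus\operatorname{span}\{y_i\}$. Whether it vanishes on a triple of summands does not depend on their order, so only the number of translation arguments matters. With at most one, it vanishes trivially. With two, it is the functional $\tau$ in the statement of the theorem. With three, it is a tensor $\kappa$ that vanishes by hypothesis. No result of [P] is used, and no $R$-matrix identity is imported from [PW].

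The resulting theorem is stronger than the original in three ways.

* Podleś assumes that condition (3) below holds up to scalars on each irreducible corepresentation. We assume nothing about the structure on $\mathcal A$, so we classify *all* coquasitriangular structures on $\mathcal B$.
* His standing assumption (S) below is not needed for the classification.
* His additional condition (5) on the parameter $m$ holds automatically.

Lemma 1 and identity (6) are standard tools of the FRT construction [RTF, LT, H, D]. Their proofs are included. The comparison of coefficients in Step 1 of Section 5 adapts an argument of [P].

## 2. Setting and theorem

We work over $\mathbb C$, sum over repeated indices, and write $\Delta x=x_1\otimes x_2$. For functionals $\varphi,\psi$, put
$$\varphi*a=a_1\varphi(a_2),\qquad a*\varphi=\varphi(a_1)a_2,\qquad \varphi*\psi=(\varphi\otimes\psi)\Delta .$$
For matrix corepresentations, $(v\otimes w)_{ij,kl}=v_{ik}w_{jl}$ and $\operatorname{Mor}(v,w)=\{X:Xv=wX\}$. Linear maps are applied to matrices entrywise.

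### Pairings and r-forms

A *pairing* on a bialgebra is a bilinear form $r$ such that $r(1,x)=r(x,1)=\varepsilon(x)$ and
$$r(xz,u)=r(x,u_1)\,r(z,u_2),\qquad r(x,zu)=r(x_1,u)\,r(x_2,z).\tag{1}$$
Its *bracket* is
$$[x,z]=r(x_1,z_1)\,x_2z_2-z_1x_1\,r(x_2,z_2).$$
For subspaces $U,U'$, we write $[U,U']$ for the span of the brackets of their elements. An *r-form*, or coquasitriangular structure, is a pairing whose bracket is zero.

On a Hopf algebra, (1) shows that an r-form $r$ has convolution inverse $r^{-1}=r(S\,\cdot\,,\cdot)$. Inverting the axioms shows that
$$r^\flat(x,z)=r^{-1}(z,x)$$
is again an r-form (see [KS, §10.1]). On a Hopf $*$-algebra, applying $*$ to the axioms shows that
$$r^\dagger(x,z)=\overline{r(z^*,x^*)}$$
is also an r-form. We call $r$ *cotriangular* if $r=r^\flat$, and *real* if $r=r^\dagger$.

### Inhomogeneous quantum groups

The setting is that of [P, §3]. Let $\mathcal A$ be a cosemisimple Hopf algebra. Let $\Lambda\in M_N(\mathcal A)$ be an irreducible corepresentation such that
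$$\operatorname{Mor}(v\otimes w,\Lambda\otimes v\otimes w)=0\quad\text{for all irreducible }v,w.\tag{2}$$
Fix functionals $f_{ij},\eta_i$ on $\mathcal A$ and a vector $T\in\mathbb C^N\otimes\mathbb C^N$. Define
$$R_{ij,kl}=f_{il}(\Lambda_{jk}),\qquad Z_{ij,k}=\eta_i(\Lambda_{jk}),$$
$$R_1=R\otimes1,\quad R_2=1\otimes R,\quad Z_1=Z\otimes1,\quad Z_2=1\otimes Z,$$
$$A_3=1-R_1-R_2+R_1R_2+R_2R_1-R_1R_2R_1,\qquad \kappa=A_3(Z_1-Z_2)T,$$
$$\tau^{ij}=(R-1)_{ij,kl}\bigl(\eta_l*\eta_k-Z_{kl,n}\eta_n+T_{kl}\,\varepsilon-(f_{lq}*f_{kp})T_{pq}\bigr).$$
The hypotheses, with $a$ ranging over $\mathcal A$, are:

* **(H1)** $\rho=\begin{pmatrix}f&\eta\\0&\varepsilon\end{pmatrix}:\mathcal A\to M_{N+1}(\mathbb C)$ is a unital homomorphism.
* **(H2)** $\Lambda_{ik}(f_{kj}*a)=(a*f_{ik})\Lambda_{kj}$.
* **(H3)** $R^2=1$, $RT=-T$ and $\kappa=0$.
* **(H4)** $(\Lambda\otimes\Lambda)_{kl,ij}(\tau^{ij}*a)=a*\tau^{kl}$ and $A_3\tilde F=0$, where $\tilde F_{ijk,l}=\tau^{ij}(\Lambda_{kl})$.

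Taking $a=\Lambda_{pq}$ in (H2) shows that $R$ commutes with $\Lambda\otimes\Lambda$.

Let $\mathcal F$ be the algebra obtained by freely adjoining $y_1,\dots,y_N$ to $\mathcal A$. It is a bialgebra with
$$\Delta y_i=\Lambda_{ij}\otimes y_j+y_i\otimes1,\qquad \varepsilon(y_i)=0,$$
so that $P=\begin{pmatrix}\Lambda&y\\0&1\end{pmatrix}$ is a corepresentation. The algebra $\mathcal B$ is the quotient of $\mathcal F$ by the ideal generated by the elements
$$\ell_i(a)=(a*f_{ik})y_k+a*\eta_i-\Lambda_{ik}(\eta_k*a)-y_ia$$
and the entries of
$$Q=(R-1)\bigl(y\otimes y-Zy+T-(\Lambda\otimes\Lambda)T\bigr),\qquad\text{where }(y\otimes y)_{ij}=y_iy_j.$$

From [PW] we take only the construction of this object, which [P] also presupposes.

> **Construction** ([PW, Theorem 3.1, Corollary 3.6, Proposition 3.12]). The comultiplication descends to $\mathcal B$ and makes it a Hopf algebra containing $\mathcal A$. The elements $1,y_1,\dots,y_N$ are linearly independent in the left $\mathcal A$-module $\mathcal B$.

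This holds whether or not $\mathcal B$ has an r-form. Hypothesis (H4) plays no further role.

Call $m\in\mathbb C^N\otimes\mathbb C^N$ *invariant* if $(\Lambda\otimes\Lambda)m=m$. For any $m$, write $\tilde m_{ij}=\overline{m_{ji}}$. Podleś also makes the following assumption, which we impose only where stated.

* **(S)** $Rm=m$ for every invariant $m$.

In the *$*$-case* of [P], $\mathcal B$ is a Hopf $*$-algebra with $*$-subalgebra $\mathcal A$, the $\Lambda_{ij}$ and $y_i$ are self-adjoint, and $\tilde T-T$ is invariant. These are the only features of that case we use.

**Theorem.** *Let $r_{\mathcal A}$ be any r-form on $\mathcal A$.*

**1.** *It extends to an r-form on $\mathcal B$ if and only if all $\tau^{ij}$ vanish and*
$$r_{\mathcal A}(a,\Lambda)=f(a),\qquad r_{\mathcal A}(\Lambda,a)=f(Sa)\qquad(a\in\mathcal A).\tag{3}$$

**2.** *In that case the extensions correspond bijectively to the invariant vectors $m$. The extension $r$ corresponding to $m$ is determined by*
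$$r(a,P)=\rho(a),\qquad r(P,a)=\rho(Sa),\qquad r(y_j,y_i)=s_{ij},\tag{4}$$
*where $s=m+(R-1)T=m-2T$. Moreover, every invariant $m$ satisfies*
$$(f_{jq}*f_{ip})\,m_{pq}=m_{ij}\,\varepsilon.\tag{5}$$

**3.** *In the $*$-case, $r$ is real if and only if $r_{\mathcal A}$ is real and $\tilde s=s$. Under (S), this holds if and only if $r_{\mathcal A}$ is real and $\tilde m=m$.*

**4.** *The form $r$ is cotriangular if and only if $r_{\mathcal A}$ is cotriangular and $Rm=-m$. Under (S), the last condition means $m=0$.*

**Comparison with [P].** Podleś encodes $r$ by the matrices $(R^{vw})_{ij,kl}=r(v_{jk},w_{il})$. His matrix $G_v$ and its inverse are
$$(G_v)_{ip,qj}=f_{ij}(v_{pq}),\qquad (G_v^{-1})_{pi,jq}=f_{ij}(Sv_{pq}).$$
His $N_v^{\pm1}$ are given by the same formulas with $\rho$ in place of $f$. Thus (3) reads $R^{v\Lambda}=G_v$, $R^{\Lambda v}=G_v^{-1}$. The first two equations in (4) read $R^{vP}=N_v$, $R^{Pv}=N_v^{-1}$. The third, together with (7) below, is his formula $R^{PP}=R_P+m_P$. So the theorem contains all four parts of [P, Theorem 3.1].

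## 3. Standard facts about pairings

Expanding by (1) shows that every pairing satisfies
$$r([x,z],u)=-r(x,[z,u]).\tag{6}$$
Indeed, both sides equal the Yang–Baxter expression
$$r(x_1,z_1)\,r(x_2,u_1)\,r(z_2,u_2)-r(z_1,u_1)\,r(x_1,u_2)\,r(x_2,z_2).$$

**Lemma 1.** *Let $E$ be a bialgebra generated as a unital algebra by a subcoalgebra $C$.*

(a) *A pairing on $E$ is determined by its values on $C\times C$. If $E$ is the tensor algebra of $C$, every bilinear form on $C$ extends to a pairing.*

(b) *Suppose $J\subset E$ generates an ideal $K$ that is a bi-ideal. A pairing with $r(J,C)=r(C,J)=0$ descends to $E/K$.*

(c) *A pairing with $[C,C]=0$ is an r-form.*

*Proof.* (a) Uniqueness follows from (1). For existence, extend $x\mapsto r(x,\cdot)$ to a homomorphism from $E$ to the convolution algebra $C'$. This defines $r$ on $E\times C$. Then extend $u\mapsto r(\cdot,u)$ to an antihomomorphism $E\to E'$. The unit conditions and the second rule in (1) follow directly. The first rule holds for $u\in C$ and for $u=1$. If it holds for $u$ and $v$, it holds for $uv$, because
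$$r(xz,uv)=r(x_1,v_1)\,r(z_1,v_2)\,r(x_2,u_1)\,r(z_2,u_2)=r(x,u_1v_1)\,r(z,u_2v_2).$$

(b) Since $C$ is a subcoalgebra, the first rule gives $r(K,C)=0$. Since $\varepsilon(K)=0$ and $\Delta K\subset K\otimes E+E\otimes K$, the second rule shows that $\{u:r(K,u)=0\}$ is a unital subalgebra. Hence $r(K,E)=0$. Symmetrically, $r(E,K)=0$.

(c) Induct on word length, using $[1,x]=[x,1]=0$ and
$$[xz,u]=r(x_1,u_1)\,x_2\,[z,u_2]+[x,u_1]\,z_1\,r(z_2,u_2),$$
$$[x,zu]=r(x_1,u_1)\,[x_2,z]\,u_2+z_1\,[x_1,u]\,r(x_2,z_2).\qquad\square$$

## 4. The relations and the two evaluations

**Lemma 2.** *Let $r$ be a pairing on $\mathcal F$ that satisfies (4) for some $m\in\mathbb C^N\otimes\mathbb C^N$. Then:*

(a) *$[a,y_i]=\ell_i(a)$ and $[y_j,y_i]=\bigl(Q+m-(\Lambda\otimes\Lambda)m\bigr)_{ij}$.*

(b) *$r(a,Q_{ij})=\tau^{ij}(a)$.*

(c) *If $m$ is invariant, then $r(Q_{jk},y_i)=\kappa_{ijk}$.*

*Proof.* We first note that
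$$r(\Lambda_{jk},\Lambda_{il})=R_{ij,kl},\qquad r(\Lambda_{jk},y_i)=Z_{ij,k},\qquad r(y_j,\Lambda_{il})=-(RZ)_{ij,l}.\tag{7}$$
The first two equations are instances of (4). The third is the $(j,N+1)$ entry of $r(P,a_1)\rho(a_2)=\varepsilon(a)1$ at $a=\Lambda_{il}$.

(a) The first formula is the definition of the bracket written out. By (7),
$$[y_j,y_i]=\bigl((R-1)(y\otimes y-Zy)+s-(\Lambda\otimes\Lambda)s\bigr)_{ij}.\tag{8}$$
Now substitute $s=m+(R-1)T$ and use that $R$ commutes with $\Lambda\otimes\Lambda$.

(b) The map $x\mapsto r(\cdot,x)|_{\mathcal A}$ is a unital antihomomorphism sending $y_i$ to $\eta_i$ and $\Lambda_{ij}$ to $f_{ij}$. It therefore sends $Q_{ij}$ to $\tau^{ij}$, term by term.

(c) Put $W=Z_1+R_1Z_2$. By (H1),
$$f_{il}(\Lambda_{jp}\Lambda_{kq})=(R_1R_2)_{ijk,pql},\qquad \eta_i(\Lambda_{jp}\Lambda_{kq})=W_{ijk,pq}.$$
Apply $f$ and $\eta$ to $R(\Lambda\otimes\Lambda)=(\Lambda\otimes\Lambda)R$, and apply $\eta$ to $(\Lambda\otimes\Lambda)m=m$. This gives
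$$R_2R_1R_2=R_1R_2R_1,\qquad R_2W=WR,\qquad Wm=0.$$
In particular, $-Ws=2WT=(1-R_2)WT$.

For a vector $X=(X_{jk})$ with entries in $\mathcal F$, write $\langle X\rangle_{ijk}=r(X_{jk},y_i)$. By (1), (4) and (7),
$$\langle y\otimes y\rangle=-R_1Z_1s,\qquad\langle Zy\rangle=Z_2s,\qquad\langle s-(\Lambda\otimes\Lambda)s\rangle=-Ws.$$
The first two give $\langle y\otimes y-Zy\rangle=-R_1Ws$. Since $m$ is invariant, $Q$ is the vector on the right of (8). Therefore
$$\langle Q\rangle=-(1-R_1+R_2R_1)Ws=(1-R_1+R_2R_1)(1-R_2)WT=A_3WT.$$
Finally, $R_1^2=1$ gives $A_3R_1=-A_3$, so $A_3WT=A_3(Z_1-Z_2)T=\kappa$. $\square$

## 5. Proof of the theorem

Let $V=\operatorname{span}\{y_i\}$. The subcoalgebra $C=\mathcal A\oplus V$ generates $\mathcal F$, and its image generates $\mathcal B$.

### Step 1. Necessity and uniqueness

Let $r$ be an r-form on $\mathcal B$. Define functionals $g_{ik}$ and $\xi_i$ on $\mathcal A$ by
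$$r(\cdot,\Lambda_{ik})=f_{ik}+g_{ik},\qquad r(\cdot,y_i)=\eta_i+\xi_i.$$
In $\mathcal B$ we have
$$0=[a,y_i]-\ell_i(a)=(a*g_{ik})\,y_k+\bigl(a*\xi_i-\Lambda_{ik}(\xi_k*a)\bigr).$$
Independence of $1,y_1,\dots,y_N$ gives $g=0$ and $a*\xi_i=\Lambda_{ik}(\xi_k*a)$. For irreducible $v$, the latter says that the matrix $X_{ip,q}=\xi_i(v_{pq})$ lies in $\operatorname{Mor}(v,\Lambda\otimes v)$. This space is zero by (2) with $w$ trivial. By cosemisimplicity $\xi=0$, so $r(a,P)=\rho(a)$.

The same conclusion for $r^\flat$ reads $r^{-1}(P,a)=\rho(a)$. Thus $r(P,\cdot)$ is the convolution inverse of $\rho$ on $\mathcal A$, which is $\rho\circ S$.

So $r$ satisfies (4) for a unique vector $m$, and the upper left blocks of (4) give (3). Pull $r$ back to $\mathcal F$. Both $Q_{ij}$ and $[y_j,y_i]$ vanish in $\mathcal B$. Hence $m$ is invariant by Lemma 2(a), and $\tau=0$ by Lemma 2(b).

Together with Lemma 1(a), formula (4) also proves:

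> **(U)** Two r-forms on $\mathcal B$ are equal if and only if they agree on $\mathcal A\times\mathcal A$ and on $V\times V$.

### Step 2. Existence

Assume $\tau=0$ and (3), and let $m$ be invariant. Applying $r_{\mathcal A}(a,\cdot)$ to $(\Lambda\otimes\Lambda)m=m$ proves (5).

*A pairing on $\mathcal F$.* By (3), the form $r_{\mathcal A}$ and the formulas (4) consistently define a bilinear form $r$ on $C$. Extend it to the tensor algebra of $C$ by Lemma 1(a). The algebra $\mathcal F$ is the quotient of this tensor algebra by the relations $1_{\mathcal A}-1$ and $a\otimes b-ab$, for $a,b\in\mathcal A$. These pair to zero with $\mathcal A$ on both sides, because $r_{\mathcal A}$ is a pairing. They pair to zero with $P$ on both sides, because $\rho$ is a unital homomorphism and $\rho\circ S$ is a unital antihomomorphism. By Lemma 1(b), $r$ descends to $\mathcal F$.

*Symmetry of the brackets.* In $\mathcal F$ we have $[\mathcal A,\mathcal A]=0$, and
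$$[a,P]=\rho(a_1)\,a_2P-Pa_1\,\rho(a_2),\qquad [P,a]=\rho(Sa_1)\,Pa_2-a_1P\,\rho(Sa_2).$$
It follows that
$$[P,a]=-\rho(Sa_1)\,[a_2,P]\,\rho(Sa_3),\qquad [a,P]=-\rho(a_1)\,[P,a_2]\,\rho(a_3).$$
Taking spans of entries gives
$$[\mathcal A,V]=[V,\mathcal A].\tag{9}$$
By (9) and Lemma 2(a), the space $[C,C]$ is exactly the span of the defining relations $\ell_i(a)$ and $Q_{ij}$ of $\mathcal B$.

*Descent to $\mathcal B$.* Let each of $U,U',U''$ be $\mathcal A$ or $V$. Call the triple $(U,U',U'')$ *good* if $r([U,U'],U'')=0$. By (6), this is equivalent to $r(U,[U',U''])=0$. By (9), the first description allows us to swap the first two entries, and the second allows us to swap the last two. **Goodness therefore depends only on how many entries equal $V$.** Now:

* $(\mathcal A,\mathcal A,\mathcal A)$ and $(\mathcal A,\mathcal A,V)$ are good because $[\mathcal A,\mathcal A]=0$.
* $(\mathcal A,V,V)$ is good by Lemma 2(b), because $\tau=0$.
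* $(V,V,V)$ is good by Lemma 2(c), because $\kappa=0$.

So all triples are good, that is, $r([C,C],C)=r(C,[C,C])=0$. By Lemma 1(b), $r$ descends to $\mathcal B$. There $[C,C]=0$, so $r$ is an r-form by Lemma 1(c). Together with Step 1, this proves parts 1 and 2.

### Step 3. Reality

We have $r^\dagger(y_j,y_i)=\tilde s_{ij}$. By (U), $r=r^\dagger$ if and only if $r_{\mathcal A}$ is real and $\tilde s=s$.

Suppose that $r_{\mathcal A}$ is real and (S) holds. Reality and (7) give $R_{ij,kl}=\overline{R_{ji,lk}}$, so $RT=-T$ implies $R\tilde T=-\tilde T$. Thus $R$ acts as $-1$ on the invariant vector $\tilde T-T$, and (S) forces $\tilde T=T$. Hence $\tilde s=s$ is equivalent to $\tilde m=m$. This proves part 3.

### Step 4. Cotriangularity

Put $s^\flat_{ij}=r^\flat(y_j,y_i)$. Evaluating $r*r^{-1}=\varepsilon\otimes\varepsilon$ at $(y_j,y_i)$ gives $Rs^\flat+s=0$. Hence
$$s^\flat=-Rs=-Rm-2T.$$
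By (U), $r=r^\flat$ if and only if $r_{\mathcal A}$ is cotriangular and $Rm=-m$. Under (S) we also have $Rm=m$, so the last condition becomes $m=0$. This proves part 4. $\square$

## 6. Two remarks

**The condition $\kappa=0$ is necessary.** The construction in [PW] allows $\kappa$ to be any vector fixed by $\Lambda\otimes\Lambda\otimes\Lambda$. Neither Lemma 2 nor Step 1 uses $\kappa=0$. So in that wider setting, Lemma 2(c) shows that an r-form on $\mathcal B$ forces $\kappa=0$. This recovers the remark following Theorem 3.1 of [P].

**Dropping (S) admits further examples.** Take $\mathcal A=\mathbb C[g]/(g^2-1)$ with $g$ grouplike, and set $\Lambda=(g)$, $f(g)=-1$, $\eta=0$, $T=0$. Then $\mathcal B$ is Sweedler's four-dimensional Hopf algebra. Here $R=-1$ and every $m\in\mathbb C$ is invariant, so (S) fails. The theorem gives the familiar one-parameter family of r-forms, all of them cotriangular.

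## References

Numbering in [P] and [PW] refers to the preprint versions.

[D] Y. Doi, *Braided bialgebras and quadratic bialgebras*, Comm. Algebra 21 (1993), 1731–1749.

[H] T. Hayashi, *Quantum groups and quantum determinants*, J. Algebra 152 (1992), 146–165.

[KS] A. Klimyk and K. Schmüdgen, *Quantum Groups and Their Representations*, Springer, 1997.

[LT] R. G. Larson and J. Towber, *Two dual classes of bialgebras related to the concepts of "quantum group" and "quantum Lie algebra"*, Comm. Algebra 19 (1991), 3295–3345.

[P] P. Podleś, *Quasitriangularity and enveloping algebras for inhomogeneous quantum groups*, arXiv:q-alg/9510018.

[PW] P. Podleś and S. L. Woronowicz, *On the structure of inhomogeneous quantum groups*, Comm. Math. Phys. 185 (1997), 325–358; arXiv:hep-th/9412058.

[RTF] N. Yu. Reshetikhin, L. A. Takhtadzhyan and L. D. Faddeev, *Quantization of Lie groups and Lie algebras*, Leningrad Math. J. 1 (1990), 193–225.
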